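\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Two Distances Suffice, Except in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\vskip 5pt\noindent\textbf{#1:}}
\newcommand{\pfof}[1]{\vskip 5pt\noindent\underline{\textit{Proof of #1.}}\vskip 5pt}

\begin{document}

\begin{abstract}
We solve the Aleksandrov--Rassias problem. A function between real Hilbert spaces that preserves two distances is an isometry whenever its domain has dimension at least three. When the domain is a plane, this holds exactly when the ratio of the distances exceeds a constant $\rho_*\approx 1.29$. For strictly convex targets, it fails for every noninteger ratio.
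\end{abstract}
\maketitle

\section{\bf Introduction}

For a function $f:X\to Y$ between real normed spaces, define the sets of \textit{cables}, \textit{struts}, and \textit{preserved distances} by
$$C_f=\{r>0\,\vert\ \|x-y\|=r\implies\|f(x)-f(y)\|\le r\},$$
$$S_f=\{r>0\,\vert\ \|x-y\|=r\implies\|f(x)-f(y)\|\ge r\},$$
and $P_f=C_f\cap S_f$. Functions are not assumed to be measurable, and isometries are not assumed to be surjective. By a theorem of Beckman and Quarles \cite{BeQu}, a self-map of Euclidean space $\E^n$, $n\ge2$, with $P_f\ne\emptyset$ is an isometry. One distance is not enough when the target is larger, even for maps $\E^2\to\E^6$ \cite{De}.

\head{Example 1} Send the points of $X$ to pairwise orthogonal vectors of length $1/\sqrt2$ in a Hilbert space. This function has $C_f=[1,\infty)$ and $S_f=(0,1]$.

\head{Example 2} Given $\rho>1$, the function $f:\E^1\to\E^1$ that adds one to the elements of $\Z+\rho\Z$ and fixes all other points has $\{1,\rho\}\subset P_f$.\vskip 5pt

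Rigidity therefore requires a cable shorter than a strut, and $\dim(X)\ge2$. Benz and Berens \cite{BeBe} proved that if $\dim(X)\ge2$, $Y$ is strictly convex, $a\in C_f$, and $ka\in S_f$ for an integer $k\ge2$, then $f$ is an affine isometry. Rassias asked whether integrality matters.

\head{Aleksandrov--Rassias Problem} \textit{Suppose that $\dim(X)\ge2$ and that $Y$ is strictly convex; for instance, let $X$ and $Y$ be Hilbert spaces. If $f:X\to Y$ preserves two distances with a noninteger ratio, must $f$ be an isometry?}\vskip 5pt

The problem is surveyed in \cite{TaXi, Ju}, and most work on it concerns Hilbert spaces. Xiang \cite{Xi} treated particular ratios, among them $\sqrt3$. For Euclidean spaces, Rad\'o, Andreescu, and V\'alcan \cite{RAV} showed that $a\in C_f$ and $b\in S_f$ force an isometry when $b/a>\sqrt3$. Bezdek and Connelly \cite{BeCo} lowered this bound to the golden ratio $1.618\ldots$; see also \cite{KhCo, Al}. These arguments rest on special finite configurations. We know of no earlier result that covers all ratios for a finite dimensional domain and arbitrary Euclidean targets, and of no earlier counterexample. Theorems A--C decide every ratio.

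\head{Theorem A} \textit{Let $X$ and $Y$ be real Hilbert spaces with $\dim(X)\ge3$. If $f:X\to Y$ has a cable $a$ and a strut $b>a$, then $f$ is an affine isometry. In particular, if $f$ preserves two distances, then it preserves all distances.}\vskip 5pt

The plane behaves differently. Let $\Omega_n(t)$ be the average of $\cos(tu_1)$ over the unit vectors $u\in\E^n$. Thus $\Omega_2$ is the Bessel function $J_0$, and $\Omega_3(t)=\sin(t)/t$. Set
$$h_n(t)=\frac{1-\Omega_n(t)}{t^2}\qquad\text{and}\qquad\rho_*=\sup\{s/t\,\vert\ 0<t<s,\ h_2(t)\le h_2(s)\}.$$
The function $h_3$ is decreasing, but $h_2$ is not. We prove that $1.26<\rho_*<1.34$; numerically, $\rho_*\approx1.29$.

\head{Theorem B} \textit{Let $\rho>1$.}
\begin{enumerate}
\item \textit{If $\rho>\rho_*$, then each function from $\E^2$ to a real Hilbert space with cable $1$ and strut $\rho$ is an affine isometry.}
\item \textit{If $\rho\le\rho_*$, then some bounded smooth function $\E^2\to\ell_2$ preserves $1$ and $\rho$.}
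\item \textit{If $\rho<\rho_*$, then for some $d$, a function $\E^2\to\E^d$ with finite image preserves $1$ and $\rho$.}
\end{enumerate}\vskip 5pt

We do not determine whether a finite dimensional target is possible at the single ratio $\rho=\rho_*$. For general strictly convex targets, a short construction shows that the Benz--Berens theorem is optimal for every domain.

\head{Theorem C} \textit{Let $X$ be a real normed space with $\dim(X)\ge2$, and let $\rho>1$ be a noninteger. There are a strictly convex Banach space $Y$, finite dimensional if $X$ is, and a bounded function $X\to Y$ that preserves $1$ and $\rho$.}\vskip 5pt

Our rigidity proofs share an elementary step with the method of Mainkar and Schmidt \cite{MaSc}, who intersect spheres to generate new preserved distances until there are enough of them to force an isometry. Their functions are bijections, so intersections in the domain and in the target correspond exactly. For a larger target only half of this correspondence survives, and it yields cables $2a,3a,\ldots$. We obtain the matching lower bounds by averaging over spheres. As $f$ is arbitrary, the averages are finitely additive, and they are controlled by the next two theorems. We adopt the convention that $\Omega_n(r\cdot\infty)$ is $0$ if $r>0$ and is $1$ if $r=0$.

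\head{Continuity Theorem} \textit{For each radial positive definite function $\phi$ on $\E^2$, measurable or not, there is a finite positive measure $\mu$ on $[0,\infty]$ with $\phi(z)=\int\Omega_2(|z|t)\,d\mu(t)$. In particular, $\phi$ is continuous away from the origin.}\vskip 5pt

This is due to Schoenberg \cite{Sc} for continuous $\phi$ and to Crum \cite{Cr} for measurable $\phi$. That measurability can be dropped was discovered in the recent work of OpenAI on colorings of the plane, where the corresponding statement is proved for the points with algebraic coordinates \cite[Theorem 2.3]{Op}. Related passages from arbitrary to measurable colorings appear in \cite{Da, KKV}. We need all real radii and give a complete proof. As in \cite{Op}, one shows that line averages vanish and then spreads a single nonzero value over an interval of radii. For the second step we intersect two circles and reflect a root of a trinomial, in place of the Furstenberg--Zimmer theory used there.

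\head{Spherical Means Theorem} \textit{Let $n\in\{2,3\}$. There is a positive linear functional $\sigma$ on the bounded functions on the unit sphere of $\E^n$, equal to the usual average on continuous functions, with the following property. For each positive definite function $\phi$ on $\E^n$, there is a finite positive measure $\mu$ on $[0,\infty]$ such that}
$$\sigma_u\,\phi(ru)=\int\Omega_n(rt)\,d\mu(t)\qquad\textit{for all }r\ge0.$$

Here and below, a subscript names the variable being averaged. These two theorems occupy sections \ref{Cont} and \ref{Means}. In section \ref{Almost} they are combined with sphere intersections to give a rigidity criterion. Section \ref{Main} contains the proofs of Theorems A--C.

\section{\bf Continuity Theorem}\label{Cont}

Every abelian group has a translation invariant mean, defined on all of its bounded functions. Fix such a mean $M$ for the unit circle $\T\subset\C$. For a bounded function $F$ on $\R^k$ with bounded support, let $\int^*F\,dx$ be the value of a fixed invariant mean for $\R^k/\Z^k$ on the function $\sum_{m\in\Z^k}F(x+m)$. The functional $\int^*$ is linear, positive, and translation invariant. By uniqueness of Haar measure, $M$ and $\int^*$ take the usual values on continuous functions, and hence on Riemann integrable functions. Both extend weakly to bounded functions with values in a Hilbert space. The extensions commute with bounded operators and satisfy $\|M\xi\|^2\le M\|\xi\|^2$.

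A function $\phi:\E^n\to\R$ is \textit{positive definite} if all matrices $(\phi(x_i-x_j))$ are symmetric and positive semidefinite. In this case there are vectors $e_x$, spanning a dense subspace of a real Hilbert space $\HH$, such that $\ip{e_x}{e_y}=\phi(x-y)$. Translations act orthogonally on $\HH$ by $U_ze_x=e_{x+z}$. For a linear subspace $V\subset\E^n$, let $\Pi_V$ be the orthogonal projection onto the closed subspace
$$\HH_V=\{\xi\in\HH\,\vert\ z\mapsto U_z\xi\text{ is norm continuous on }V\}.$$
A rotation $R$ that preserves $\phi$ acts orthogonally by $e_x\mapsto e_{Rx}$, and it conjugates $\Pi_V$ to $\Pi_{RV}$.

\begin{lem}\label{proj}
Each $\Pi_V$ commutes with the translations, and $\Pi_V\Pi_W=\Pi_{V+W}$. If $\Pi_V\xi=0$, $T:\R^k\to V$ is a linear isomorphism, and $B\subset\R^k$ is a bounded box, then $\int_B^*U_{Tx}\xi\,dx=0$.
\end{lem}

\begin{proof}
Every bounded operator that commutes with the translations maps $\HH_V$ into itself. Applied to the translations, this shows that $\Pi_V$ commutes with them. Applied to $\Pi_W$, it shows that $\Pi_V$ and $\Pi_W$ commute. Their product is then the projection onto $\HH_V\cap\HH_W=\HH_{V+W}$.

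Let $\theta=\int_B^*U_{Tx}\xi\,dx$. Then $\Pi_V\theta=0$. By translation invariance, $\|U_{Ty}\theta-\theta\|$ is at most $\|\xi\|$ times the volume of the symmetric difference of $B$ and $B+y$. Hence $\theta\in\HH_V$, and so $\theta=0$.
\end{proof}

\begin{lem}\label{bessel}
If orthogonal projections $Q_i$ satisfy $Q_iQ_j\xi=0$ for all $i\ne j$, then $\sum\|Q_i\xi\|^2\le\|\xi\|^2$.
\end{lem}

\begin{proof}
A finite sum $s=\sum Q_i\xi$ satisfies $\|s\|^2=\sum\|Q_i\xi\|^2=\ip{s}{\xi}\le\|s\|\|\xi\|$.
\end{proof}

Identify $\E^2$ with $\C$. The set $\mathcal P$ of radial positive definite functions with $\phi(0)=1$ is convex, and it is compact under pointwise convergence. In Lemmas \ref{product}--\ref{trinomial}, $\phi$ denotes a \textit{discontinuous extreme point} of $\mathcal P$, and $R_u$ denotes the rotation $e_z\mapsto e_{uz}$ for $u\in\T$. By extremality, if $\phi$ is a sum of two radial positive definite functions, then both are multiples of $\phi$. The first lemma is the classical product formula for spherical functions.

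\begin{lem}\label{product}
If $w\in\C$, $\xi\in\HH$, and $k$ is a nonzero integer, then $M_u\,U_{u^kw}\xi=\phi(w)\xi$.
\end{lem}

\begin{proof}
Let $\psi(z)=M_u\,\phi(z+u^kw)$. Each element of $\T$ is a $k$th power. Therefore $\psi$ is radial, and it is unchanged when $w$ is replaced by $-w$. The radial functions
$$\tfrac12(\phi(z)\pm\psi(z))=\tfrac14M_u\ip{U_z(e_0\pm e_{u^kw})}{e_0\pm e_{u^kw}}$$
are positive definite and have sum $\phi$. Hence $\psi=\psi(0)\phi=\phi(w)\phi$. This is the assertion for the vectors $\xi=e_x$, and these span a dense subspace.
\end{proof}

Call a bounded function $F:[0,\infty)\to[0,\infty)$ \textit{negligible} if $\int_{[0,2]}^*F(ct)\,dt=0$ for every $c>0$. If $F^2$ is negligible, then so is $F$, because $F\le\epsilon+F^2/\epsilon$ for each $\epsilon>0$. The next lemma has a counterpart in \cite[Section 2]{Op}.

\begin{lem}\label{null}
The restriction of $|\phi|$ to $[0,\infty)$ is negligible.
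\end{lem}

\begin{proof}
Splitting $e_0$ by the projection $\Pi_\C$ writes $\phi$ as a sum of two radial positive definite functions. The summand $\ip{U_z\Pi_\C e_0}{\Pi_\C e_0}$ is a continuous multiple of $\phi$, so $\Pi_\C e_0=0$. Thus $\Pi_V\Pi_We_0=0$ for distinct lines $V$ and $W$ through the origin. The norm $\|\Pi_Ve_0\|$ is the same for all these lines, so it is zero by Lemma \ref{bessel}. By Lemma \ref{proj},
$$\int_{[0,2]}^*\phi(ct)\,dt=0\qquad\text{for every }c>0.$$
For distinct $v_1,\ldots,v_N\in\T$ and $r\ge0$,
$$\phi(r)^2=\Big\langle\frac1N\sum_ie_{rv_i},e_0\Big\rangle^2\le\frac1N+\frac1{N^2}\sum_{i\ne j}\phi(r|v_i-v_j|).$$
Therefore $\int_{[0,2]}^*\phi(ct)^2\,dt\le2/N$ for every $N$.
\end{proof}

For $m\ge0$ and $r\ge0$, let $F_m(r)$ be the supremum of $|M_u\,\phi(p(u))|$ over all complex polynomials $p(u)=c_0+\cdots+c_mu^m$ with $|c_m|=r$.

\begin{lem}\label{poly}
Each $F_m$ is negligible.
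\end{lem}

\begin{proof}
The case $m=0$ is Lemma \ref{null}. We proceed by induction, using van der Corput's differencing argument. Let $m\ge1$, and choose $v_1,\ldots,v_N\in\T$ with distinct $m$th powers. By invariance of $M$,
$$|M_u\,\phi(p(u))|^2=\Big|M_u\Big\langle\frac1N\sum_ie_{p(v_iu)},e_0\Big\rangle\Big|^2\le\frac1{N^2}\sum_{i,j}M_u\,\phi\big(p(v_iu)-p(v_ju)\big).$$
The polynomial $p(v_iu)-p(v_ju)$ is divisible by $u$, and dividing it by $u\in\T$ does not change the value of $\phi$. Consequently
$$F_m(r)^2\le\frac1N+\frac1{N^2}\sum_{i\ne j}F_{m-1}(r|v_i^m-v_j^m|).$$
As $F_{m-1}$ is negligible and $N$ is arbitrary, $F_m^2$ is negligible.
\end{proof}

\begin{lem}\label{trinomial}
As $m\to\infty$, the means $M_u\,\phi(u^m+u+\zeta)$ converge to $\phi(1)^3$, uniformly in $\zeta\in\T$.
\end{lem}

\begin{proof}
Let $g=e_1-\phi(1)e_0$. For $m\ge2$, set
$$y(u)=U_uR_{u^m}g=e_{u^m+u}-\phi(1)e_u\qquad\text{and}\qquad\xi_m=M_u\,y(u).$$
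By Lemma \ref{product}, $\ip{\xi_m}{e_{-\zeta}}=M_u\,\phi(u^m+u+\zeta)-\phi(1)^3$. It suffices to show that $\|\xi_m\|\to0$.

For $v\in\T$, let $T^{(m)}_v=R_v\otimes R_{v^m}$, acting on $\HH\otimes\HH$, and let $\theta=e_1\otimes g$. The relation $R_s^{-1}U_zR_s=U_{z/s}$ and Lemma \ref{product} give
\begin{align*}
M_u\ip{y(vu)}{y(wu)}&=M_u\ip{U_{(v-w)u^{1-m}}R_{v^m}g}{R_{w^m}g}\\
&=\phi(v-w)\ip{R_{v^m}g}{R_{w^m}g}=\ip{T^{(m)}_v\theta}{T^{(m)}_w\theta}.
\end{align*}
Hence, for finitely many weights $\lambda_v\ge0$ with sum one,
$$\|\xi_m\|^2=\Big\|M_u\sum_v\lambda_vy(vu)\Big\|^2\le M_u\Big\|\sum_v\lambda_vy(vu)\Big\|^2=\Big\|\sum_v\lambda_vT^{(m)}_v\theta\Big\|^2.$$
Let $Q_m$ be the orthogonal projection onto the vectors fixed by all $T^{(m)}_v$. By the mean ergodic theorem, $Q_m\theta$ lies in the closed convex hull of the orbit of $\theta$. Thus $\|\xi_m\|\le\|Q_m\theta\|$.

Let $l\ne m$. The actions $T^{(l)}$ and $T^{(m)}$ commute, so $Q_lQ_m$ is the projection onto the vectors fixed by both. Such a vector is fixed by $I\otimes R_{v^{m-l}}$ for all $v$, and hence by $I\otimes R_w$ for all $w\in\T$. It is orthogonal to $\theta$, since $M_wR_wg=0$ by Lemma \ref{product}. Therefore $Q_lQ_m\theta=0$, and Lemma \ref{bessel} shows that $\sum_m\|\xi_m\|^2<\infty$.
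\end{proof}

\pfof{Continuity Theorem}

Let $\phi$ be a discontinuous extreme point of $\mathcal P$. We claim that $\phi$ vanishes away from the origin. If not, rescale so that $\phi(1)\ne0$, and put $\epsilon=\frac12|\phi(1)|^3$. By Lemma \ref{trinomial}, there is $m\ge2$ such that
$$|M_u\,\phi(u^m+u+\zeta)|\ge\epsilon\qquad\text{for all }\zeta\in\T.$$

For all $s$ in an interval about $1$, we have $|s^m-s|\le1\le s^m+s$. For such $s$, the circle of radius $s^m$ about $0$ intersects the circle of radius $1$ about $-s$. Write a point of the intersection as $s^mv^{m-1}$ with $v\in\T$, and let $\alpha=sv$. Then $\zeta=-(\alpha^m+\alpha)$ lies in $\T$, and
$$u^m+u+\zeta=(u-\alpha)q(u)$$
for a monic polynomial $q$. The polynomial $(1-\bar\alpha u)q(u)$ has the same modulus on $\T$, and its leading coefficient has modulus $s$. As $\phi$ is radial, $F_m(s)\ge\epsilon$ throughout the interval. This contradicts Lemma \ref{poly} and proves the claim.

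Let $\mathcal P_0$ consist of the functions $\int\Omega_2(|z|t)\,d\mu(t)$, where $\mu$ is a probability measure on $[0,\infty]$. For each $z$, the integrand is continuous on $[0,\infty]$, so $\mathcal P_0$ is compact and convex. It contains the continuous members of $\mathcal P$ by Bochner's theorem, and it contains the discontinuous extreme points by the claim. By the Krein--Milman theorem, $\mathcal P\subset\mathcal P_0$. \qed

\section{\bf Spherical Means Theorem}\label{Means}

No mean on all bounded functions on the two-sphere is rotation invariant. We therefore use only the rotations about one axis. Write $\E^3=\C\times\R$, and let $V=\C\times\{0\}$ and $W=\{0\}\times\R$. In the next two lemmas, $\HH$ is the Hilbert space of a positive definite function on $\E^3$ that is invariant under rotations about $W$. The vector $\xi\in\HH$ is fixed by these rotations, and $\psi(x)=\ip{U_x\xi}{\xi}$.

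\begin{lem}\label{horizontal}
If $\Pi_V\xi=0$, then $\psi(z,s)=0$ whenever $z\ne0$.
\end{lem}

\begin{proof}
By the Continuity Theorem, $\psi(\cdot,0)$ agrees with a continuous function away from the origin. By Lemma \ref{proj}, its integral over every box is zero. Hence $\psi(z,0)=0$ for $z\ne0$.

Fix $z\ne0$. The vectors $U_{(vz,0)}\xi$, $v\in\T$, are now pairwise orthogonal and of equal length. Each has inner product $\psi(z,s)$ with $U_{(0,-s)}\xi$. Bessel's inequality gives $\psi(z,s)=0$.
\end{proof}

\begin{lem}\label{vertical}
If $\Pi_V\xi=\xi$, $\Pi_W\xi=0$, and $r>0$, then $\int_{[-1,1]}^*\psi(r\sqrt{1-s^2},rs)\,ds=0$.
\end{lem}

\begin{proof}
The integrand is $\ip{U_{(0,rs)}\xi}{\theta(s)}$, where $\theta(s)=U_{(-r\sqrt{1-s^2},0)}\xi$. As $\xi\in\HH_V$, the function $\theta$ is continuous, and so it is a uniform limit of step functions. By Lemma \ref{proj}, the integral vanishes when $\theta$ is replaced by a step function.
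\end{proof}

\pfof{Spherical Means Theorem}

If $n=2$, let $\sigma=M$ and apply the Continuity Theorem to the radial positive definite function $z\mapsto M_u\,\phi(uz)$.

If $n=3$, define
$$\sigma(F)=\frac12\int_{[-1,1]}^*M_v\,F(\sqrt{1-s^2}\,v,s)\,ds.$$
For continuous $F$ this is the usual average, by Archimedes' theorem. The function $\bar\phi(z,s)=M_v\,\phi(vz,s)$ is positive definite and invariant under rotations about $W$. It satisfies $\sigma_u\,\phi(ru)=\sigma_u\,\bar\phi(ru)$. In its Hilbert space, write
$$e_0=\Pi_V\Pi_We_0+\Pi_V(I-\Pi_W)e_0+(I-\Pi_V)e_0.$$
The three summands are fixed by the rotations about $W$, and they lie in mutually orthogonal translation invariant subspaces. Let $\bar\phi=\psi_1+\psi_2+\psi_3$ be the corresponding decomposition.

By Lemma \ref{proj}, $\psi_1$ is continuous. Bochner's theorem then gives $\sigma_u\,\psi_1(ru)=\int\Omega_3(rt)\,d\mu_1(t)$ for a finite positive measure $\mu_1$ on $[0,\infty)$. By Lemmas \ref{horizontal} and \ref{vertical}, $\sigma_u\,\psi_i(ru)=0$ for $i=2,3$ and $r>0$. To obtain $\mu$, add to $\mu_1$ an atom of mass $\psi_2(0)+\psi_3(0)$ at $\infty$. \qed

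\section{\bf Almost Preserved Distances}\label{Almost}

Throughout this section, $n\in\{2,3\}$, $Y$ is a real Hilbert space, and $f:\E^n\to Y$ is a function with $f(0)=0$ and $a\in C_f$. Both norms are written $|\cdot|$.

Say that $r>0$ is \textit{almost preserved} if, given $p,q\in\E^n$ with $|p-q|=r$ and given $\epsilon>0$, there are points $p'$ and $q'$ within $\epsilon$ of $p$ and $q$, respectively, such that
$$|p'-q'|=r\qquad\text{and}\qquad\big||f(p')-f(q')|-r\big|<\epsilon.$$
The first lemma is the sphere intersection argument of \cite[Lemmas 3.2 and 4.10]{MaSc}.

\begin{lem}\label{chain}
If $k\ge2$ is an integer and $|x-y|\le ka$, then $x$ and $y$ are joined by a chain of $k$ steps of length $a$, and $|f(x)-f(y)|\le ka$. In particular, $|f(x)-f(y)|\le|x-y|+2a$ for all $x$ and $y$.
\end{lem}

\begin{proof}
If $k=2$, the spheres of radius $a$ about $x$ and $y$ intersect, and any common point gives a chain. If $k>2$, step from $x$ toward $y$, or in any direction if $x=y$. The new point is within $(k-1)a$ of $y$, so induction applies. The inequalities follow because $a\in C_f$.
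\end{proof}

\begin{lem}\label{convex}
Let $b>a$, and assume that $h_n(at)>h_n(bt)$ for all $t>0$. For $R>b$, define $c\in(0,1)$ by $b^2=(1-c)a^2+cR^2$. If $R$ is sufficiently large, then
\begin{equation}\label{three}
(1-c)h_n(at)-h_n(bt)+c\,h_n(Rt)\ge0\qquad\text{for all }t>0.
\end{equation}
\end{lem}

\begin{proof}
The Taylor series of the cosine shows that $h_n(t)=H(t^2)$ for an entire function $H$ with $H'(0)<0<H''(0)$. Choose $s_0>0$ so that $H$ is convex on $[0,s_0]$. Let $\ell_0$ be the tangent line to $H$ at $0$. As $1-\cos x>x^2/2-x^4/24$ for $x\ne0$, we have $H>\ell_0$ on $(0,\infty)$. The quotient $(H(s)-\ell_0(s))/(1+s)$ tends to $-H'(0)>0$ as $s\to\infty$, so it has a positive lower bound on $[s_0,\infty)$.

Let $\ell_t$ be the affine function that agrees with $H$ at $a^2t^2$ and $b^2t^2$. Its coefficients tend to those of $\ell_0$ as $t\to0$. Hence there is $t_0>0$, with $b^2t_0^2<s_0$, such that $H\ge\ell_t$ on $[s_0,\infty)$ whenever $t\le t_0$. By convexity, the same inequality holds on $[b^2t^2,s_0]$. For $t\le t_0$ and every $R>b$, it follows that
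$$(1-c)H(a^2t^2)+cH(R^2t^2)\ge(1-c)\ell_t(a^2t^2)+c\,\ell_t(R^2t^2)=H(b^2t^2).$$

On $[t_0,\infty)$, the function $t^2(h_n(at)-h_n(bt))$ is positive and continuous, and it tends to $a^{-2}-b^{-2}>0$. It therefore has a positive lower bound. As $c\,t^2h_n(at)\le2c/a^2$ and $h_n\ge0$, inequality (\ref{three}) holds on this interval as soon as $c$ is small, that is, as soon as $R$ is large.
\end{proof}

The next proof can be viewed as a continuous form of Connelly's stress energy method \cite{Co}. The choice of $c$ above makes the error caused by a cutoff tend to zero in dimensions less than four.

\begin{prop}\label{many}
Let $b>a$ be a strut of $f$, and assume that $h_n(at)>h_n(bt)$ for all $t>0$. Then $ka$ is almost preserved for every sufficiently large integer $k$.
\end{prop}

\begin{proof}
Fix $R=ka$ so large that Lemma \ref{convex} applies. Set $c_a=1-c$, $c_b=-1$, and $c_R=c$. For a bounded function $F$ on the ball $|z|\le R$, define
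$$\Lambda(F)=\sum_{r\in\{a,b,R\}}\frac{c_r}{r^2}\big(F(0)-\sigma_uF(ru)\big).$$
We use two properties of this functional.

First, $\Lambda(\phi)\ge0$ when $\phi$ is positive definite on $\E^n$. Indeed, the Spherical Means Theorem expresses $\Lambda(\phi)$ as the integral of $\sum c_rr^{-2}(1-\Omega_n(rt))$ against a positive measure on $[0,\infty]$. This integrand is nonnegative by (\ref{three}) and continuity.

Second, $\Lambda$ annihilates the polynomials of degree at most five. This is clear for constants. Homogeneous polynomials of odd degree have average zero. Degrees two and four are covered by the identities $\sum c_r=0$ and $\sum c_rr^2=0$.

Fix a smooth function $\eta_1:\E^n\to[0,1]$ that equals one for $|x|\le1$ and vanishes for $|x|\ge2$. For $L\ge R$, let $\eta(x)=\eta_1(x/L)$ and
$$\phi(z)=\int^*\ip{\eta(x)f(x)}{\eta(x+z)f(x+z)}\,dx.$$
The integrand is bounded by Lemma \ref{chain}. As $\int^*$ is positive and translation invariant, $\phi$ is positive definite. Polarization and translation invariance give $2\phi=G+D$, where
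\begin{align*}
G(z)&=\int^*|f(x)|^2\eta(x)\big(\eta(x+z)+\eta(x-z)\big)\,dx-|z|^2\int^*\eta(x)\eta(x+z)\,dx,\\
D(z)&=\int^*\eta(x)\eta(x+z)\big(|z|^2-|f(x+z)-f(x)|^2\big)\,dx.
\end{align*}

Expand $\eta(x\pm z)$ in powers of $z$, to degree five in the first integral of $G$ and to degree three in the second. For $|z|\le R$, the remainders are $O(L^{-6})$ and $O(L^{-4})$, with constants independent of $x$ and $L$. The support of $\eta$ has volume $O(L^n)$, and $|f|^2=O(L^2)$ there by Lemma \ref{chain}. Thus, on the ball $|z|\le R$, the function $G$ differs from a polynomial of degree at most five by $O(L^{n-4})$. Hence $\Lambda(G)=O(L^{n-4})$.

Next, $D(0)=0$. Since $a$ is a cable and $b$ is a strut, $D\ge0$ on the sphere of radius $a$, and $D\le0$ on the sphere of radius $b$. Therefore
$$0\le2\Lambda(\phi)=\Lambda(G)+\Lambda(D)\le\Lambda(G)-\frac{c}{R^2}\,\sigma_uD(Ru).$$
As $n\le3$, we conclude that
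\begin{equation}\label{vanish}
\limsup_{L\to\infty}\ \sigma_uD(Ru)\le0.
\end{equation}

By Lemma \ref{chain}, the quantity $R^2-|f(x+Ru)-f(x)|^2$ is nonnegative for all $x$ and all unit vectors $u$. If $R$ were not almost preserved, this quantity would have a positive lower bound for $x$ in some open box and $u$ in some open spherical cap. The box and the cap have positive mass for $\int^*$ and $\sigma$, respectively, and $\eta(x)\eta(x+Ru)=1$ there once $L$ is large. This contradicts (\ref{vanish}).
\end{proof}

Sphere intersections now convert this information about a dense set of pairs into information about every pair.

\begin{lem}\label{lower}
Assume that $ka$ is almost preserved for every sufficiently large integer $k$. If $j$ is a positive integer and $|x-y|>ja$, then $|f(x)-f(y)|\ge ja$.
\end{lem}

\begin{proof}
Choose $l\ge2$ so large that $r=(j+2l)a$ is almost preserved and exceeds $|x-y|$. Extend the segment from $x$ to $y$ equally at both ends to a segment from $p$ to $q$ of length $r$. Then $|p-x|=|q-y|<la$. Given $\epsilon>0$, there are $p'$ and $q'$ with
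$$|p'-x|<la,\qquad|q'-y|<la,\qquad|f(p')-f(q')|>r-\epsilon.$$
By Lemma \ref{chain}, $|f(x)-f(y)|>r-\epsilon-2la=ja-\epsilon$.
\end{proof}

\begin{prop}\label{isometry}
If $ka$ is almost preserved for every sufficiently large integer $k$, then $f$ is a linear isometry.
\end{prop}

\begin{proof}
By Lemmas \ref{chain} and \ref{lower}, $f$ changes each distance by at most $2a$. Hence
$$\ip{f(x)}{f(y)}=\ip xy+O(1+|x|+|y|).$$
We pass to a limit as in Hyers and Ulam \cite{HyUl}. For fixed $x$ and $1\le t\le s$, the estimate gives $|f(tx)/t-f(sx)/s|^2=O(1/t)$. Thus $Ax=\lim_{t\to\infty}f(tx)/t$ exists. The function $A$ preserves inner products, so it is a linear isometry.

Let $x\ne y$, let $u$ be a unit vector orthogonal to $x-y$, and set $z_k=x+kau$ for $k\ge2$. Then $|z_k-x|=ka<|z_k-y|$. By Lemmas \ref{chain} and \ref{lower},
$$|f(z_k)-f(x)|\le ka\le|f(z_k)-f(y)|.$$
Squaring gives $2\ip{f(z_k)}{f(x)-f(y)}\ge|f(x)|^2-|f(y)|^2$. Since $f(z_k)-f(kau)$ is bounded, $f(z_k)/(ka)\to Au$. Therefore $\ip{Au}{f(x)-f(y)}\ge0$. The same holds for $-u$, so this inner product is zero.

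Let $g=A^*\circ f:\E^n\to\E^n$. We have shown that $g(x)-g(y)$ is always a multiple of $x-y$. Taking $y=0$ gives $g(x)=\lambda(x)x$ for $x\ne0$. It follows that $\lambda(x)=\lambda(y)$ whenever $x$ and $y$ are linearly independent. As $n\ge2$, the function $\lambda$ is constant, and it equals one because $g(tx)/t\to A^*Ax=x$.

Consequently $w=f-A$ takes values orthogonal to the image of $A$. If $|x-y|=a$, then
$$a^2\ge|f(x)-f(y)|^2=a^2+|w(x)-w(y)|^2.$$
Thus $w$ is constant along the chains of Lemma \ref{chain}. As $w(0)=0$, we obtain $f=A$.
\end{proof}

\section{\bf Theorems A--C}\label{Main}

Theorem A requires only the following form of the Cusa--Huygens inequality.

\begin{lem}\label{mono}
The function $h_3$ is strictly decreasing on $(0,\infty)$.
\end{lem}

\begin{proof}
We have $t^4h_3'(t)=3\sin t-t(2+\cos t)$. This is negative for $t>0$, because $t-3\sin t/(2+\cos t)$ vanishes at $0$ and has derivative $(1-\cos t)^2/(2+\cos t)^2$.
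\end{proof}

\pfof{Theorem A}

Translate so that $f(0)=0$. By Lemma \ref{mono} and Propositions \ref{many} and \ref{isometry}, the restriction of $f$ to each three dimensional subspace of $X$ is a linear isometry. Any two points of $X$ lie in such a subspace. \qed\vskip 5pt

For Theorem B we recall standard facts about Bessel functions \cite{Wa}, \cite[Chapter 9]{AbSt}. The positive critical points of $J_0$ are the positive zeros $j_1<j_2<\cdots$ of $J_1$. The values $J_0(j_k)$ alternate in sign and decrease in absolute value. The function $J_2$ is positive on $(0,j_1]$ and has exactly one zero, which is simple, in each interval $(j_k,j_{k+1})$. The tables give $j_1<4$, $j_2=7.01\ldots$, $j_3=10.17\ldots$, $j_4=13.32\ldots$, and
$$J_0(j_2)=0.3001\ldots,\qquad J_0(j_3)=-0.2497\ldots,\qquad J_0(j_4)=0.2183\ldots,$$
$$J_0(j_5)=-0.1964\ldots,\qquad J_0(7.5)=0.2663\ldots,\qquad J_0(9.5)=-0.1939\ldots.$$

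\begin{lem}\label{threshold}
The supremum defining $\rho_*$ is attained, and $19/15\le\rho_*<1.34$. If $1<\rho<\rho_*$, then $h_2(t)<h_2(\rho t)$ for some $t>0$.
\end{lem}

\begin{proof}
Call $(t,s)$ a \textit{rising pair} if $0<t<s$ and $h_2(t)\le h_2(s)$. As $h_2(7.5)<0.0131<h_2(9.5)$, we have $\rho_*\ge9.5/7.5=19/15$.

Let $q(t)=t^3h_2'(t)=tJ_1(t)+2J_0(t)-2$. Then $q(0)=0$, $q(j_k)<0$, and $q'(t)=-tJ_2(t)$. So on $[0,j_4]$ the function $q$ decreases, increases, decreases, and increases, with its only interior maximum in $(j_2,j_3)$. As $h_2(7.5)<h_2(9.5)$, this maximum is positive. Hence there are $j_2<\alpha<\beta<j_3$ such that $h_2$ is strictly decreasing on $(0,\alpha]$, strictly increasing on $[\alpha,\beta]$, and strictly decreasing on $[\beta,j_4]$.

Let $(t,s)$ be a rising pair. Then $s>\alpha>7$ and $J_0(s)\ge-0.25$. Thus $h_2(s)\le1.25/49<1/16<h_2(j_1)$, which forces $t>j_1$. It follows that
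$$(s/t)^2\le\frac{1-J_0(s)}{1-J_0(t)}\le\frac{1.25}{0.699}<1.34^2.$$
If moreover $s>j_4$, then $t>j_4/1.34>9.5$. In this case $J_0(s)\ge-0.2$ and $J_0(t)\le0.22$, so that $(s/t)^2\le1.2/0.78<(19/15)^2$. The supremum may therefore be taken over the compact set of rising pairs in $[j_1,j_4]^2$ with $s/t\ge19/15$, and it is attained.

Start with a pair $(t,s)$ that attains it. Then $t<\beta$ and $\alpha<s\le j_4$. Increase $t$ to $\max\{t,\alpha\}$, then decrease $s$ to $\min\{s,\beta\}$, and finally decrease $s$ to $t$. During this motion $s/t$ falls continuously from $\rho_*$ to $1$, and $h_2(t)<h_2(s)$ at every intermediate stage.
\end{proof}

We write radial functions on $\E^2$ as functions of the radius. Given such a function $\phi$ and $\rho>1$, define the number $\nu=\nu(\phi)$ by
\begin{equation}\label{nu}
\phi(0)+\nu-\phi(\rho)=\rho^2\big(\phi(0)+\nu-\phi(1)\big).
\end{equation}

\begin{lem}\label{flat}
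Let $1<\rho<\rho_*$. There is $\nu_0>0$ such that for each $\epsilon>0$, some smooth, compactly supported, radial positive definite function $\phi$ on $\E^2$ satisfies $\nu(\phi)>\nu_0$, $|\phi'(1)|<\epsilon$, and $|\phi'(\rho)|<\epsilon$.
\end{lem}

\begin{proof}
By Lemma \ref{threshold}, there is $t_0$ with $h_2(t_0)<h_2(\rho t_0)$. This says that $\phi_0(r)=J_0(t_0r)$ has $\nu(\phi_0)>0$. Let $\nu_0=\frac12\nu(\phi_0)$. For real $p$ and $q$, set
$$w(t)=|p|+|q|+p\cos(t-\tfrac{3\pi}4)+q\cos(\rho t-\tfrac{3\pi}4),\qquad\theta_T(r)=\frac1T\int_T^{2T}J_0(rt)\,\frac{w(t)}{\sqrt t}\,dt.$$
As $w\ge0$, the function $\theta_T$ is smooth and positive definite on $\E^2$. It tends to zero uniformly as $T\to\infty$. The asymptotic formula
$$-J_0'(x)=J_1(x)=\sqrt{2/(\pi x)}\,\cos(x-\tfrac{3\pi}4)+O(x^{-3/2})$$
shows that $\theta_T'(1)\to-p/\sqrt{2\pi}$ and $\theta_T'(\rho)\to-q/\sqrt{2\pi\rho}$. Choose $p$ and $q$ so that these limits are $-\phi_0'(1)$ and $-\phi_0'(\rho)$. For large $T$, the function $\phi_0+\theta_T$ satisfies the three inequalities.

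Let $\chi$ be a smooth, compactly supported, radial positive definite function with $\chi(0)=1$, such as a normalized convolution square of a radial bump function. For large $L$, the product $(\phi_0+\theta_T)(r)\chi(r/L)$ has all the required properties.
\end{proof}

\pfof{Theorem B}

(1) If $\rho>\rho_*$, then $h_2(t)>h_2(\rho t)$ for all $t>0$. Apply Propositions \ref{many} and \ref{isometry} to $f-f(0)$.\vskip 5pt

(2) By Lemma \ref{threshold}, $h_2(t)\le h_2(\rho t)$ for some $t>0$. The opposite inequality holds for small $t$, so we may choose $t>0$ with $h_2(t)=h_2(\rho t)$. We use one of Schoenberg's embeddings \cite{Sc}. Regard the complex space $L^2(\T)$, with normalized measure, as a real Hilbert space, and define
$$f(x)(u)=\frac{e^{it\ip xu}}{\sqrt{2-2J_0(t)}}.$$
The function $f$ is smooth and bounded, and
$$\|f(x)-f(y)\|^2=\frac{1-J_0(t|x-y|)}{1-J_0(t)}=|x-y|^2\,\frac{h_2(t|x-y|)}{h_2(t)}.$$
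Hence $\{1,\rho\}\subset P_f$.\vskip 5pt

(3) Let $\phi$ be given by Lemma \ref{flat} with $\epsilon=\nu_0/(24\pi(1+\rho))$, and let $\nu=\nu(\phi)$. For $\delta>0$ and $r\in\{1,\rho\}$, set
$$\Gamma=\delta\Z^2\qquad\text{and}\qquad A_r=\{z\in\Gamma\,\vert\ r-2\delta\le|z|\le r+2\delta\}.$$
Take $\delta<1/3$ so small that $A_1$ and $A_\rho$ are disjoint and $|\phi(z)-\phi(r)|\le2\delta\epsilon$ on $A_r$. The lattice squares centered at the points of $A_r$ lie in an annulus of area $12\pi r\delta$, so $A_r$ has at most $12\pi r/\delta$ points.

Define $E:\Gamma\to\R$ by $E(0)=\nu$, by $E(z)=\phi(r)-\phi(z)$ on $A_r$, and by $E=0$ elsewhere. Then $E$ is even and
$$\sum_{z\ne0}|E(z)|\le24\pi(1+\rho)\epsilon=\nu_0<E(0).$$
By diagonal dominance, $E$ is positive definite on $\Gamma$. So is the finitely supported function $\Phi=\phi|_\Gamma+E$. It equals $\phi(0)+\nu$ at the origin and $\phi(r)$ on $A_r$.

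For a large integer $N$, the periodization $\Phi_N(z)=\sum_{m\in N\Gamma}\Phi(z+m)$ agrees with $\Phi$ on $\{0\}\cup A_1\cup A_\rho$. Its Fourier transform on $\Gamma/N\Gamma$ is a restriction of that of $\Phi$, and is therefore nonnegative. Thus there are vectors $e_z\in\E^{N^2}$, depending only on $z$ modulo $N\Gamma$, with $\ip{e_z}{e_w}=\Phi_N(z-w)$.

For each $x\in\E^2$, choose a nearest lattice point $[x]\in\Gamma$. If $|x-y|=r\in\{1,\rho\}$, then $[x]-[y]\in A_r$, so
$$|e_{[x]}-e_{[y]}|^2=2\big(\phi(0)+\nu-\phi(r)\big)>0.$$
By (\ref{nu}), a constant multiple of $x\mapsto e_{[x]}$ preserves both $1$ and $\rho$. \qed\vskip 5pt

Theorem C rests on the slack in a chain of unit steps whose ends are a noninteger distance apart.

\begin{lem}\label{graph}
Let $X$ and $\rho$ be as in Theorem C, and let $N=\lceil\rho\rceil$. There are a graph $G$, finite if $\dim(X)<\infty$, and a function $\pi$ from $X$ to the vertices of $G$, such that the graph distance satisfies
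$$\|x-y\|=1\implies d_G(\pi x,\pi y)=1,\qquad\|x-y\|=\rho\implies d_G(\pi x,\pi y)\ge N.$$
\end{lem}

\begin{proof}
If $\dim(X)=\infty$, use the unit distance graph of $X$ and the triangle inequality.

Otherwise, choose a full rank lattice $\Gamma\subset X$ whose nonzero vectors have norm greater than $2\rho$. The projection to the compact torus $X/\Gamma$ preserves all distances up to $\rho$. Choose $\delta\in(0,1)$ with $N-1+N\delta<\rho$, and partition the torus into finitely many sets of diameter at most $\delta$. These sets are the vertices of $G$, and $\pi x$ is the one containing the class of $x$. Join $\pi x$ to $\pi y$ whenever $\|x-y\|=1$. These two vertices are distinct because $\delta<1$. If $d_G(\pi x,\pi y)\le N-1$, then the classes of $x$ and $y$ are at most $N-1+N\delta<\rho$ apart, so $\|x-y\|\ne\rho$.
\end{proof}

\pfof{Theorem C}

Let $V$ be the vertex set of the graph in Lemma \ref{graph}. As $\rho$ is not an integer, $\epsilon=1-\rho/N$ lies in $(0,1)$. Give $V$ the metric $d=\min\{(1-\epsilon)d_G,\ \rho-\epsilon\}$. Then $d(\pi x,\pi y)=\|x-y\|-\epsilon$ whenever $\|x-y\|\in\{1,\rho\}$.

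Let $Y$ be $\ell_1(V)$ with the following perturbation of the Kantorovich--Rubinstein norm:
$$\|\mu\|=\sup_g\Big|\sum_{v\in V}\mu(v)g(v)\Big|+\frac{\epsilon}{\sqrt2}\,\|\mu\|_2,$$
where $g$ ranges over the $1$-Lipschitz functions $(V,d)\to[-\rho,\rho]$. Every function bounded by $(1-\epsilon)/2$ is such a $g$. The norm is therefore equivalent to the $\ell_1$ norm, and $Y$ is complete. Equality in its triangle inequality forces equality for the $\ell_2$ norm, so $Y$ is strictly convex.

The unit masses at distinct vertices $v$ and $w$ are at distance $d(v,w)+\epsilon$ in $Y$. Hence the bounded function that sends $x$ to the unit mass at $\pi x$ preserves $1$ and $\rho$. \qed

\end{document}
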